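\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\gd}{{\bf g}}
\newcommand{\tr}{\mathop{\rm tr}\nolimits}
\newcommand{\res}{\mathop{\rm res}\nolimits}
\newcommand{\bp}{\bar\partial}
\begin{document}
\begin{center}
{\large\bf One Loop Nonrenormalizability of Noncommutative Quantum Gravity}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We show that Moyal deformed Einstein gravity without matter is not
renormalizable at one loop. For symmetrically ordered star products in the
de Donder gauge, we calculate the planar divergence on an exact solution with
vanishing curvature and find that it is not zero. Neither field redefinitions
nor curvature counterterms remove it, and the four-graviton amplitude
diverges. For every real ordering in this gauge, and for the symmetric
ordering at every value of the gauge parameter, the non-planar self-energy has
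a nonlocal logarithmic divergence, which no star-local counterterm can cancel.
\end{abstract}

\section{Introduction}

Spacetimes with $[\hat x^\mu,\hat x^\nu]=i\theta^{\mu\nu}$ arise in limits of
string theory~\cite{SW}. Field theories on them are built with the Moyal product
\begin{equation}
e^{ip\cdot x}\star e^{iq\cdot x}
=e^{-\frac i2p_\mu\theta^{\mu\nu}q_\nu}\,e^{i(p+q)\cdot x},
\end{equation}
and one may ask how this affects the divergences of gravity. In commutative
pure gravity the one loop divergence vanishes on shell~\cite{HV}, and the
first essential divergence occurs at two loops~\cite{GS}.

Moffat~\cite{Moffat} inserted star products in the Einstein action, expanded
about flat space, and took $\theta^{0i}=0$. Using the phase rules of
Filk~\cite{Filk} and Minwalla et al.~\cite{MRS}, he argued that the non-planar
graphs are damped while the planar ones diverge as in the commutative theory.
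He concluded that pure gravity fails to be renormalizable beyond one loop, the
one loop divergence being a combination of $R\star R$ and
$R_{\mu\nu}\star R^{\mu\nu}$.

It has since been stressed that star products spoil ordinary diffeomorphism
invariance~\cite{AMV}. Gayral, Gracia-Bond\'\i a and Ruiz Ruiz~\cite{GGR}
found nonlocal one loop divergences in space-like noncommutative scalar and
$U(1)$ theories. Heat kernel expansions are available for operators with left
and right star multiplications~\cite{Vas1}, but they become very cumbersome
when the multiplication enters the leading symbol, as it does in
gravity~\cite{Vas2}. We know of no calculation of the on-shell one loop
divergence of the gravitational theory.

We shall prove that renormalizability is lost at one loop, and in two
independent ways. The planar part of a vertex is a fraction of the commutative
vertex, and this fraction depends on the number of legs. The commutative
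cancellation is therefore upset. In Sect.~3 we obtain the resulting on-shell
divergence, Eq.~(\ref{main}), for the symmetric ordering defined in Sect.~2.
In Sect.~4 we show that the mechanism of ref.~\cite{GGR} operates in the
graviton self-energy, and that no ordering avoids it in the de Donder gauge.
Sect.~5 summarizes the results and their limits.

\section{The Noncommutative Gravity Action}

For $\theta^{0i}=0$ we can choose axes so that only
$\theta^{12}=-\theta^{21}=\vartheta\neq0$ remains, and continue to Euclidean
signature. The flat metric $\eta$ moves all indices. As in
refs.~\cite{Goldberg,CLM,Moffat}, the field is the density
$\gd^{\mu\nu}=\sqrt g\,g^{\mu\nu}=\eta^{\mu\nu}+\gamma^{\mu\nu}$, with inverse
$\gd_{\mu\nu}$. The commutative action is
\begin{equation}\label{action}
S=\frac1{\kappa^2}\int\Big[\tfrac12\gd^{\rho\lambda}
\big(\tr A_\rho A_\lambda-\tfrac12\tr A_\rho\tr A_\lambda\big)
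-\gd_{\mu\nu}\partial_\lambda\gd^{\mu\rho}\partial_\rho\gd^{\lambda\nu}
+\frac1\alpha\chi^\mu\chi_\mu\Big],
\end{equation}
where $A_\rho=\gd^{-1}\partial_\rho\gd$ and $\chi^\nu=\partial_\mu\gd^{\mu\nu}$.
The de Donder gauge is $\alpha=1$ ($\alpha=-1$ in ref.~\cite{Moffat}). The one
loop action does not depend on $\kappa$, so we put $\kappa=1$.

Without its last term, $S$ is invariant under
\[
\delta_\xi\gd^{\mu\nu}=\partial_\rho\xi^\mu\gd^{\rho\nu}
+\partial_\rho\xi^\nu\gd^{\mu\rho}-\partial_\rho(\xi^\rho\gd^{\mu\nu}).
\]
We write $D\xi=\delta_\xi\eta$, so that $\chi(D\xi)=\Box\xi$. The ghost
operator is $M[\gamma]=\gd^{\mu\nu}\partial_\mu\partial_\nu$, acting on four
components, plus terms containing $\chi$.

Let $H_{\gd}(\phi)$ be the quadratic part of the invariant action about $\gd$.
With $\langle\phi,\phi'\rangle=\tr\phi\phi'-\frac12\tr\phi\tr\phi'$, we have
\begin{equation}\label{S0}
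S_0(\phi)\equiv H_\eta(\phi)
=-\int\big[\tfrac12\langle\phi,\Box\phi\rangle+\chi^\mu\chi_\mu\big].
\end{equation}
For $\alpha=1$ the propagator is
$(\eta^{\mu\rho}\eta^{\nu\lambda}+\eta^{\mu\lambda}\eta^{\nu\rho}
-\eta^{\mu\nu}\eta^{\rho\lambda})/2q^2$. For other $\alpha$ one adds the
covariance of $D\xi$, where $\xi$ has the propagator
$(\alpha-1)\eta^{\mu\nu}/2q^4$.

If $\gd$ solves the Einstein equations, then
$H_\gd(\phi+\delta_\xi\gd)=H_\gd(\phi)$. For a family of solutions
$\gd_\tau=\eta+\tau\gamma_1+O(\tau^2)$, it follows that
\begin{equation}\label{ward}
H_{\gd_\tau}(D\xi)=H_{\gd_\tau}(D\xi-\delta_\xi\gd_\tau)
=\tau^2S_0(\delta_\xi\gamma_1)+O(\tau^3).
\end{equation}

We now expand (\ref{action}) in $\gamma$. An {\it ordering} replaces each
monomial by a combination of the star products of its factors taken in all
possible orders, with real weights whose sum is one. In the ghost operator we
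replace $\gamma\,\partial\partial\xi$ by
$\omega\,\gamma\star\partial\partial\xi+(1-\omega)\,\partial\partial\xi\star\gamma$,
with $\omega$ real. The ordering of the ghost vertices containing $\chi$ will
not matter. The action of ref.~\cite{Moffat} is one such choice, with
$\omega=1$. The {\it symmetric} ordering gives equal weight to all orders of
the graviton factors, and makes the graviton action real.

The one loop action is $\frac12{\rm Tr}\log\Delta-{\rm Tr}\log M$, where the
Hessian $\Delta$ contains left and right star multiplications by the
background. Terms with multiplications on one side only are planar. Their
logarithmic divergence is $\int{\cal L}_{\rm div}$, where ${\cal L}_{\rm div}$
is a series of star monomials with four derivatives and $\theta$-independent
coefficients~\cite{Filk}. Terms that involve both sides are non-planar, and
they converge at generic momenta~\cite{MRS}.

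Consider a symmetrically ordered vertex with $n$ background legs and two loop
legs. The number of background legs on the left takes each of the values
$0,\dots,n$ with the same weight. Each of the two planar parts therefore has
the weight $1/(n+1)=\int_0^1t^ndt$. If we evaluate the functional
$\int{\cal L}_{\rm div}$ on a field independent of $x^1$ and $x^2$, its star
products become ordinary products. Its value is then the divergence of
\begin{equation}\label{planar}
{\rm Tr}\log\bar\Delta-{\rm Tr}\log M[\omega\gamma]-{\rm Tr}\log M[(1-\omega)\gamma],
\qquad\bar\Delta=\int_0^1dt\,\Delta[t\gamma],
\end{equation}
where all the operators are the commutative ones.

We call ${\cal L}_{\rm div}$ {\it removable} if, up to a total derivative, it
is a sum of star products, each having as a factor the field equations, $\chi$,
a curvature tensor, or a derivative of one of these. This allows for field
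redefinitions, changes of the gauge fixing term, and all curvature
counterterms. Renormalizations of $\kappa$ and of the cosmological constant
have fewer than four derivatives and cannot help. A removable divergence
integrates to zero on every flat solution with $\chi=0$ that is independent
of $x^1$ and $x^2$.

\section{The Planar Divergence}

The backgrounds below are finite sums of plane waves, and $\int$ denotes the
mean value over spacetime. We write the logarithmic divergence of a loop
integral as $(\log\Lambda/8\pi^2)\res$. Thus $\res$ is the average over the
unit sphere of the part of the integrand of degree $-4$ in the loop momentum
$q$. It is polynomial in the external momenta, which may be complex. We need
three standard properties.

(i) The residue is invariant under shifts of $q$, so it is a
trace~\cite{Wod}. Hence $\res\log$ is additive on products of operators of
the form $1+O(\gamma)$~\cite{Scott}.

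(ii) A polynomial, or a polynomial times one propagator, has no residue. In
particular, a change of variables given at each order by a differential
operator does not alter $\res\log$.

(iii) For a polynomial $N$ and $P^2\ne0$, the residue of $N(q)/q^2(q+P)^2$ is
the average of $N$ over the cut $q^2=(q+P)^2=0$ (compare ref.~\cite{DN}).
Indeed, after averaging over the rotations that fix $P$, $N$ is a polynomial
in the two denominators. By (i) and (ii), only its constant term contributes.

Let $u,v=(x^3\pm ix^4)/\sqrt2$ and $z,\bar z=(x^1\pm ix^2)/\sqrt2$, so that
$\eta^{uv}=\eta^{z\bar z}=1$. We write $\partial=\partial_z$ and
$\bp=\partial_{\bar z}$. Take independent functions $f(u)$ and $\bar f(v)$ of
mean zero, and choose the background
\begin{equation}\label{bg}
\gamma^{zv}=f,\qquad\gamma^{\bar zu}=\bar f,\qquad
\gamma^{z\bar z}=\sigma\equiv f\bar f,
\end{equation}
with all other independent components zero. It satisfies $\chi=0$. Let $U_t$
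be the action on densities of the unimodular map $z\to z+tF(u)$,
$\bar z\to\bar z+t\bar F(v)$, where $F'=f$ and $\bar F'=\bar f$. Let $J$ be the
tensor whose only independent component is $J^{z\bar z}=1$. Then
$U_tU_{t'}=U_{t+t'}$, $U_t(\sigma J)=\sigma J$, and
\begin{equation}\label{flow}
\eta+t\gamma=U_t\big(\eta+(t-t^2)\sigma J\big).
\end{equation}
At $t=1$ this shows that (\ref{bg}) is flat space in harmonic coordinates. It
solves the noncommutative field equations for every ordering, because the star
product drops out, as it does for the solutions of ref.~\cite{AC}. We shall
calculate (\ref{planar}) to fourth order in $f$ and $\bar f$. By rotational
invariance in the $z$ plane, the quartic terms are of order $f^2\bar f^2$.

We begin with the ghosts. By (\ref{flow}), $M[\omega\gamma]$ is conjugate to
$\Box+2(\omega-\omega^2)\sigma\partial\bp$. Scale the momentum of $\sigma$ to
$(P_u,P_v,P_z,P_{\bar z})=(1,1,0,0)$. On the cut, the two internal momenta are
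\begin{equation}\label{cut}
(-s,-r,k,\bar k),\qquad(-r,-s,-k,-\bar k),\qquad
r=1-s,\qquad k\bar k=-h,\qquad h\equiv sr.
\end{equation}
Here $s$ is uniformly distributed on $[0,1]$, so $h$ and $h^2$ have the
averages $1/6$ and $1/30$. Boost invariance and homogeneity restore a factor
$(P_uP_v)^2$, and summing over the modes of $\sigma$ then gives
\[
I=\int\sigma_{uv}^2=\int(f'\bar f')^2 ,
\]
where subscripts on $\sigma$ denote derivatives. The ghost vertex is
$2(\omega-\omega^2)h$, and there are four components. Hence
\begin{equation}\label{ghost}
-\res\log M[\omega\gamma]=\tfrac12\cdot4\cdot\tfrac4{30}(\omega-\omega^2)^2I
=\tfrac4{15}\omega^2(1-\omega)^2I .
\end{equation}

For the gravitons, we change variables by $\phi\to U_{1/2}\phi$. By
(\ref{flow}), the invariant part of the quadratic form of $\bar\Delta$ becomes
\[
\int_0^1dt\,H_{\eta+(t-t^2)\sigma J}\big(U_{1/2-t}\phi\big).
\]
Let $Y(\phi)$ be the coefficient of $\tau^2$ in $S_0(U_{-\tau}\phi)$, and let
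$X(\phi)$ be the part of $H_{\eta+\sigma J}(\phi)$ linear in $\sigma$. The
terms of first and third order in the background are odd under $t\to1-t$, and
they integrate to zero. Since $(t-\frac12)^2$ and $t-t^2$ have the averages
$1/12$ and $1/6$, we obtain
\begin{equation}
S_0+\tfrac1{12}V+O(4),\qquad V=Y+2X.
\end{equation}
The fourth order term enters only a tadpole, which has no residue by (ii).

The same change of variables acts on the gauge fixing term by
\[
\chi^z\to\chi^z+\tfrac12j,\quad\chi^{\bar z}\to\chi^{\bar z}+\tfrac12\bar j,
\qquad j=\partial_\mu(f\phi^{u\mu}),\quad\bar j=\partial_\mu(\bar f\phi^{v\mu}).
\]
We undo this by a second substitution, $\phi\to\phi+D\xi$, with
\begin{equation}\label{xi}
\xi^u=\xi^v=0,\qquad\xi^z\equiv\zeta=-\tfrac12\Box^{-1}j,\qquad
\xi^{\bar z}\equiv\bar\zeta=-\tfrac12\Box^{-1}\bar j .
\end{equation}
We have $j(D\xi)=\bar j(D\xi)=0$, so the free gauge fixing term is restored
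exactly. The substitution has the form $1+N$ with $N^2=0$. As $N$ has no zero
momentum part, $\res\log(1+N)=0$. No first order vertex remains, and so at
fourth order
\begin{equation}\label{two}
\tfrac12\res\log\bar\Delta=\tfrac1{12}\res\big\langle V(D\xi)\big\rangle_0
-\tfrac1{288}\res\big\langle V(\phi)V(\phi)\big\rangle_0 ,
\end{equation}
where $\langle\ \rangle_0$ is the connected free expectation value. Only a
triangle and a bubble have to be calculated. We now put $\alpha=1$.

Let us name the components of $\phi$ as follows:
\[
\begin{array}{lllll}
a=\phi^{uu},&b=\phi^{zz},&c=\phi^{uv},&m=\phi^{uz},&n=\phi^{u\bar z},\\
\bar a=\phi^{vv},&\bar b=\phi^{\bar z\bar z},&d=\phi^{z\bar z},
&\bar m=\phi^{v\bar z},&\bar n=\phi^{vz}.
\end{array}
\]
Then (\ref{S0}) reads
\begin{equation}\label{comp}
S_0=-\int\big[a\Box\bar a+b\Box\bar b-2c\Box d+2m\Box\bar m+2n\Box\bar n
+2\chi^u\chi^v+2\chi^z\chi^{\bar z}\big].
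\end{equation}
Each component $A$ propagates only into one partner $A^*$, with propagator
$w_A/q^2$. The partner of $c$ is $d$, and the other partners are obtained by
adding or removing a bar. The weights are $w_a=w_b=1$, $w_c=w_d=-\frac12$ and
$w_m=w_n=\frac12$.

Consider first the triangle. The second variation of gauge invariance gives
\[
2X(D\xi)=-4\int\sigma_{uv}(\delta_\xi D\xi)^{uv}=0,
\]
because for $\xi^u=\xi^v=0$ the last factor is a total derivative in $z$ and
$\bar z$. By (\ref{ward}), $Y(D\xi)=S_0(\delta_\xi\gamma_1)$, where $\gamma_1$
is the linear part of (\ref{bg}). The nonzero components of
$\delta_\xi\gamma_1$ are
\begin{gather*}
b=2f\partial_v\zeta,\quad\bar b=2\bar f\partial_u\bar\zeta,\quad
d=f\partial_v\bar\zeta+\bar f\partial_u\zeta,\\
m=\bar f\bp\zeta,\quad\bar m=f\partial\bar\zeta,\quad
n=-\bar f\partial\zeta,\quad\bar n=-f\bp\bar\zeta .
\end{gather*}
They give $\chi^u=\chi^v=0$ and
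$(\chi^z,\chi^{\bar z})=2(f\partial\partial_v+\bar f\bp\partial_u)(\zeta,\bar\zeta)$.
Thus $Y(D\xi)$ is bilinear in $\zeta$ and $\bar\zeta$, and only its part of
order $f\bar f$ is needed. This part is
\[
\int\Big[-4(f\partial_v\zeta)\Box(\bar f\partial_u\bar\zeta)
+4(\bar f\zeta)\Box(f\partial\bp\bar\zeta)
-8\sigma\big(\partial\partial_v\zeta\;\bp\partial_u\bar\zeta
+\bp\partial_u\zeta\;\partial\partial_v\bar\zeta\big)\Big].
\]
Let the factors $f$ and $\bar f$ in (\ref{xi}) carry the momenta $p$ and
$\bar p$, and let $\phi$ carry $q=(q_u,q_v,k,\bar k)$. Then $\zeta$ and
$\bar\zeta$ carry $q+p$ and $\bar p-q$, and the vertex is
\begin{multline}\label{W}
4q_uq_vq^2+4k\bar k(q+p-\bar p)^2
-8k\bar k\big[q_uq_v+(q_u+p_u)(q_v-\bar p_v)\big]\\
=8\big[(q_uq_v)^2+(k\bar k)^2\big].
\end{multline}
The propagator gives $\langle j\bar j\rangle_0=(q+p-\bar p)^2/2q^2$. The
integrand of the triangle is therefore
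\[
\big[(q_uq_v)^2+(k\bar k)^2\big]\,
\frac{(q+p)^2+(q-\bar p)^2-q^2-2p\cdot\bar p}{q^2(q+p)^2(q-\bar p)^2}.
\]
On the sphere, $y=2q_uq_v/q^2$ is uniform on $[0,1]$, and the phase of $q_u$
is uniform. The first bracket equals $\frac14q^4[y^2+(1-y)^2]$. After the
phase average, the first two terms in the numerator give only a term of degree
zero, while
\[
\frac1{(q+p)^2(q-\bar p)^2}\to\frac1{q^4}\sum_{l\ge0}
\Big(\frac{-2y\,p\cdot\bar p}{q^2}\Big)^l .
\]
The part of degree $-4$ is thus $[y^2+(1-y)^2]\,y(1-y)(p\cdot\bar p)^2/q^4$.
Integrating over $y$, we find
\begin{equation}\label{tri}
\res\langle V(D\xi)\rangle_0=\tfrac1{10}I .
\end{equation}

For the bubble we need $X$ and $Y$ on general fields. The form
$S_0(U_{-1}\phi)$ is obtained from (\ref{comp}) by the replacements
\begin{gather*}
m\to m-fa,\quad\bar m\to\bar m-\bar f\bar a,\quad
n\to n-\bar fc,\quad\bar n\to\bar n-fc,\\
b\to b-2fm+f^2a,\quad\bar b\to\bar b-2\bar f\bar m+\bar f^2\bar a,\quad
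d\to d-fn-\bar f\bar n+\sigma c,\\
\Box\to\Box+2f\partial\partial_v+2\bar f\bp\partial_u+2\sigma\partial\bp,\quad
\chi^z\to\chi^z-j,\quad\chi^{\bar z}\to\chi^{\bar z}-\bar j .
\end{gather*}
The $f^2$ part of $Y$ is
$\int f^2(-a\Box\bar b+4m\partial\partial_v\bar b+4a\partial\partial_v\bar m)$,
and the $\bar f^2$ part is similar. In a bubble made of these two vertices,
both $f^2$ and $\bar f^2$ must carry zero momentum. The integrand then has
degree zero and no residue.

In the $f\bar f$ part we may drop terms containing $\Box\phi$, since they
vanish on the cut. We denote this by $\simeq$. Using
$\int(fA)\Box(\bar fB)\simeq2\int\sigma_vA\partial_uB$, we find for this part
\begin{align}\label{Y}
Y\simeq\int\Big[&\sigma\langle\partial\phi,\bp\phi\rangle
-8\sigma_vm\partial_u\bar m-4\sigma_va\partial_u\bar a+2\sigma_{uv}c^2
-4\sigma_uc\bp n-4\sigma_vc\partial\bar n\nonumber\\
&+4\sigma\big(m\bp\partial_u\bar b+\bar m\partial\partial_vb
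+a\bp\partial_u\bar m+\bar a\partial\partial_vm\big)-2j\bar j\Big].
\end{align}
The cubic Lagrangian of (\ref{action}) is, up to a total derivative,
\begin{equation}\label{L3}
\tfrac12\gamma^{\rho\lambda}\langle\partial_\rho\gamma,\partial_\lambda\gamma\rangle
-\tr(\gamma\,\partial_\rho\gamma\,\partial^\rho\gamma)
-\tfrac14\tr\gamma^2\,\Box\tr\gamma
+\gamma_{\mu\nu}\partial_\lambda\gamma^{\mu\rho}\partial_\rho\gamma^{\lambda\nu}.
\end{equation}
Put $\gamma=\sigma J+\phi$. We have $\langle J,\phi\rangle=-2c$, and the two
middle terms reduce to $\frac12\Box\sigma\,[\tr(J\phi^2)-\tr\phi^2]$. Hence
\begin{align}\label{X}
X\simeq\int\Big[&\sigma\langle\partial\phi,\bp\phi\rangle
-2\sigma_\rho\phi^{\rho\lambda}\partial_\lambda c
-2\sigma_{uv}(a\bar a+c^2+m\bar m+n\bar n)\nonumber\\
&+2\sigma\,\partial_\lambda\phi^{z\rho}\partial_\rho\phi^{\bar z\lambda}
+2\sigma_\lambda\big(\phi^z{}_\nu\partial+\phi^{\bar z}{}_\nu\bp\big)
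\phi^{\lambda\nu}\Big].
\end{align}

Write $V=\frac12V_{AB}\phi^A\phi^B$, with $A$ and $B$ carrying the first and
second momenta in (\ref{cut}). Derivatives are replaced by the corresponding
momentum components; the factors of $i$ cancel between the two vertices. By
(iii),
\[
\res\langle VV\rangle_0=\tfrac12I\int_0^1T\,ds,\qquad
T=\sum_{A,B}w_Aw_BV_{AB}V_{A^*B^*}.
\]
The entries read from (\ref{Y}) and (\ref{X}) are listed below. The others
follow from two symmetries. Exchanging $A$ and $B$ sends $s\leftrightarrow r$
and $(k,\bar k)\to(-k,-\bar k)$. Exchanging barred and unbarred fields, with
$c$ and $d$ fixed, sends $s\leftrightarrow r$ and $k\leftrightarrow\bar k$.
The last column includes all the entries related by these symmetries.
\[
\begin{array}{c|c|c|c|c}
AB&X_{AB}&Y_{AB}&V_{AB}&\hbox{contribution to }T\\\hline
a\bar a&2h-2&4h+2r&8h+2r-4&16-88h+128h^2\\
b\bar b&4h&2h&10h&200h^2\\
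cd&-4h&-4h&-12h&72h^2\\
m\bar m&-2s^2&2h+8r&2h+8r-4s^2&-16+84h+18h^2\\
n\bar n&-2s^2&2h&2h-4s^2&-4h+18h^2\\
mn&2h&0&4h&16h^2\\
m\bar n&0&2k^2&2k^2&4h^2\\
bn&-2rk&0&-4rk&-32h^2\\
b\bar m&-2sk&-4rk&-4k&-32h\\
a\bar n&2k&2rk&(4+2r)k&-48h-8h^2\\
a\bar m&2\bar k&6r\bar k&(4+6r)\bar k&-80h-72h^2\\\hline
cc&0&2+4h&2+4h&\\
dd&4h&0&8h&8h+16h^2\\\hline
cm&0&-2sk&-2sk&\\
dm&-2rk&0&-4rk&8h-16h^2\\\hline
cn&0&(4-2s)\bar k&(4-2s)\bar k&\\
dn&-2r\bar k&0&-4r\bar k&-8h-16h^2
\end{array}
\]
In each of the last three blocks, the two rows contribute jointly. The only
other nonzero entries are $ca$, $bd$ and their images. They do not contribute,
because their partners $d\bar a$ and $\bar bc$ vanish.

As a check, insert the gauge modes with $\xi^z=1$ on the first leg and
$\xi^{\bar z}=1$ on the second. These have $(c,b,m,\bar n)=(-k,2\bar k,-r,-s)$
and $(c,\bar b,n,\bar m)=(\bar k,-2k,-s,-r)$. The table gives $0$ for $X$ and
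$8r^2(r^2+s^2)$ for $Y$. This agrees with $X(D\xi)=0$ and with (\ref{W}) at
$q_u=-q_v=r$.

The last column sums to $T=-160h+328h^2$, whose average is $-236/15$.
Eqs.~(\ref{two}) and (\ref{tri}) now give
\[
\res\log\bar\Delta=2\Big(\frac1{120}+\frac{59}{2160}\Big)I=\frac{77}{1080}I .
\]
Adding the two ghost terms (\ref{ghost}), we arrive at the quartic divergence
\begin{equation}\label{main}
\int{\cal L}_{\rm div}=\frac{\log\Lambda}{8\pi^2}
\Big[\frac{77}{1080}+\frac8{15}\,\omega^2(1-\omega)^2\Big]\int(f'\bar f')^2 .
\end{equation}
The bracket is positive for every real $\omega$. It equals $113/1080$ for
$\omega=\frac12$, and $77/1080$ for the ghost ordering of ref.~\cite{Moffat}.
The integral is nonzero for $f=\cos u$ and $\bar f=\cos v$.

We conclude that {\it for the symmetric ordering in the de Donder gauge, the
one loop divergence of pure noncommutative gravity is not removable}. In
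particular it is not a combination of $R\star R$ and
$R_{\mu\nu}\star R^{\mu\nu}$. In the commutative theory the average over $t$
is replaced by the value at $t=1$, and (\ref{flow}) and (\ref{xi}) then give
zero, in agreement with ref.~\cite{HV}.

Eq.~(\ref{two}) holds for all $\alpha$ and is at most quadratic in $\alpha$.
The conclusion therefore holds for all but at most two values of the gauge
parameter. The coefficient in (\ref{main}) is also a polynomial in finitely
many ordering weights. At $\alpha=1$, it can thus vanish only on a proper
algebraic subset of the orderings.

The divergence appears in the four-graviton amplitude. The divergent part
${\cal A}$ of this amplitude is the sum of the tree graphs with one vertex
from ${\cal L}_{\rm div}$. Insertions on the external legs vanish, because the
quadratic counterterm acts on a transverse traceless tensor as a multiple of
$p^4$. Under a common rescaling of generic momenta, the leading term of
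${\cal A}$ is its value at $\theta=0$. It suffices to show that this value is
not identically zero.

At $\theta=0$, ${\cal A}$ is the multilinear part of $\int{\cal L}_{\rm div}$
on the perturbative solution generated by four plane waves. Let $\epsilon_i$
be helicity vectors, and take the polarization tensors
$p_i\epsilon_i+\epsilon_ip_i$. The solution is then flat space, with Cartesian
coordinates $y$, written in the harmonic coordinates
$x=y+\sum_i\epsilon_ie^{ip_i\cdot y}$. Its expansion coefficients are
polynomials in the $p_i$ and $\epsilon_i$, so ${\cal A}$ is continuous in the
forward limit. That limit, with $\epsilon_1=\epsilon_4$ along $z$ and
$\epsilon_2=\epsilon_3$ along $\bar z$, is the background (\ref{bg}). By
(\ref{main}), ${\cal A}$ is nonzero at small scattering angles. Finally,
$p\epsilon+\epsilon p$ is a linear combination of the helicity tensors
$(\epsilon+\lambda p)(\epsilon+\lambda p)$. By multilinearity, {\it the one
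loop helicity amplitude is ultraviolet divergent for generic momenta and
generic choices of the polarization vectors}.

\section{Gravitational Self-Energy and Nonlocality}

We return to general orderings. For $\gamma^{\mu\nu}=e^{\mu\nu}\varphi(x)$,
with $e$ constant and traceless, the non-planar part of the quadratic one loop
action is
\begin{equation}\label{np}
\Gamma_{\rm np}=\int\frac{d^4p}{(2\pi)^4}|\hat\varphi(p)|^2
\int_{|q|<\Lambda}\frac{d^4q}{(2\pi)^4}\,
e^{iq_\mu\theta^{\mu\nu}p_\nu}{\cal F}(q,p),
\end{equation}
where ${\cal F}$ is rational and independent of $\theta$. We first determine
${\cal F}(q,0)$, which refers to a constant background.

For constant $\gd$, split $\phi$ into a part with $\chi=0$ and a gauge mode.
This makes the commutative Hessian block diagonal. Its determinant therefore
depends on the matrix $W$ in a gauge fixing term $\chi^\mu W_{\mu\nu}\chi^\nu$
only through the factor $\det W$. For $W=\gd^{-1}$, this term cancels the
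second term of (\ref{action}), and the Hessian is
$\gd^{\mu\nu}q_\mu q_\nu$ times a $10\times10$ matrix independent of $q$. So,
for every $\alpha$, we have $\frac12\log\det\Delta=5\log(\gd^{\mu\nu}q_\mu q_\nu)$
plus a term independent of $q$. At second order in $e$, the commutative
graviton tadpole ${\cal T}$ and bubble ${\cal B}$ thus satisfy
\begin{equation}\label{TB}
{\cal T}+{\cal B}\doteq-\frac52\frac{(qeq)^2}{q^4},
\end{equation}
where $\doteq$ means equality up to terms independent of $q$.

Take $\alpha=1$. Each quartic monomial gives a tadpole independent of $q$.
Indeed, a monomial from the first term of (\ref{action}) carries a factor
$q^2$, which cancels the propagator, or a factor $qeq$, which multiplies
$\tr e=0$. The second term gives
$(e^2)_{\mu\nu}\langle\chi^\mu\chi^\nu\rangle_0=\frac12\tr e^2$, up to sign.
Hence the ordering of the quartic vertex is irrelevant, and
${\cal T}\doteq0$.

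All but one of the cubic monomials of (\ref{action}) are symmetric in their
two differentiated factors, so that their two cyclic orders coincide. The
exception is $\frac12\tr(\gamma\partial_\rho\gamma)\partial^\rho\tr\gamma$.
The left and right vertices are therefore each half of the commutative vertex,
plus or minus a multiple of the antisymmetric matrix
$q^2(e\otimes\eta-\eta\otimes e)$. The cross terms of this matrix with the
symmetric vertex have zero trace, and its own bubble is independent of $q$.
The non-planar graviton bubble is thus $\doteq\frac12{\cal B}$. The non-planar
ghost bubble is $4\omega(1-\omega)(qeq)^2/q^4$. For every ordering we obtain
\begin{equation}\label{F0}
{\cal F}(q,0)\doteq B\,\frac{qe^2q}{q^2}+C\,\frac{(qeq)^2}{q^4},
\qquad B=0,\quad C=-\tfrac14-(2\omega-1)^2 .
\end{equation}

Now take the symmetric ordering and any $\alpha$. One third of the tadpole is
non-planar, so the gravitons contribute
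$\frac12{\cal B}+\frac13{\cal T}=\frac12({\cal T}+{\cal B})-\frac16{\cal T}$.
By (\ref{ward}), the $\alpha$-dependent part of ${\cal T}$ is the expectation
value of $S_0(\delta_\xi e)$. Apart from a factor $i$, we have
$\delta_\xi e=\xi\,(eq)+(eq)\,\xi-(q\cdot\xi)e$ and $\chi=(qeq)\xi$. Summing
(\ref{S0}) over four orthonormal vectors $\xi$ gives
$2q^2\,qe^2q-4(qeq)^2+\frac12q^4\tr e^2$. Multiplying by $(\alpha-1)/2q^4$ and
using (\ref{TB}), we recover the form (\ref{F0}), with
\begin{equation}\label{Fa}
B=-\tfrac16(\alpha-1),\qquad C=-\tfrac14-(2\omega-1)^2+\tfrac13(\alpha-1).
\end{equation}
In neither (\ref{F0}) nor (\ref{Fa}) can $B$ and $C$ both vanish.

Write $q_\perp=(q_1,q_2)$ and $q_\parallel=(q_3,q_4)$. If $C\ne0$, choose
$e={\rm diag}(1,1,-1,-1)$ and put $K=-4C$. If $C=0$, choose
$e={\rm diag}(1,-1,0,0)$ and put $K=B$. In both cases
\begin{equation}
{\cal F}(q,0)={\rm const}+K\,q_\perp^2/q_\parallel^2
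+O(q_\perp^4/q_\parallel^4),\qquad K\ne0.
\end{equation}
Let $\varphi=\partial_1\rho$, where $\rho$ is real and $\hat\rho$ is smooth
with compact support. A bounded region of $q$ makes a finite contribution to
(\ref{np}). Outside such a region we expand
${\cal F}={\cal F}_0+{\cal F}_1+{\cal F}_2+O(|q|^{-3})$, where ${\cal F}_l$ is
homogeneous of degree $-l$ in $q$ and polynomial of degree $l$ in $p$.

Do the $p$ integral first. Integration by parts in $p_\perp$ gives rapid decay
in $q_\perp$. The remainder is therefore integrable, and replacing the cutoff
by $|q_\parallel|<\Lambda$ changes the result by a bounded amount. Each
${\cal F}_l$ becomes a sum of homogeneous functions of $q$ multiplied by
Schwartz functions of $q_\perp$. The moments of order zero and one of these
Schwartz functions vanish, because
$|\hat\varphi|^2=p_1^2|\hat\rho|^2$ has a double zero at $p_\perp=0$.
Expanding in $q_\perp/|q_\parallel|$, we see that the only divergent term is
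$Kq_\perp^2/q_\parallel^2$. Its $q_\parallel$ integral gives
$(K/2\pi)q_\perp^2\log\Lambda$, and the $q_\perp$ integral turns $q_\perp^2$
into $-\vartheta^{-4}\nabla^2\delta^2(p_\perp)$. Hence
\begin{equation}\label{nonlocal}
\Gamma_{\rm np}=-\frac{K\log\Lambda}{4\pi^3\vartheta^4}
\int d^2x_\parallel\Big(\int d^2x_\perp\,\rho\Big)^2+O(1).
\end{equation}
In the de Donder gauge $K=1+4(2\omega-1)^2\ge1$, whatever the ordering.

No star-local counterterm can cancel (\ref{nonlocal}). The quadratic part of
such a counterterm is a polynomial in $p$ of bounded degree, with
$\Lambda$-dependent coefficients, and so is the planar divergence. If
$\hat\rho$ is supported away from $p_\perp=0$, then $\Gamma_{\rm np}$ is
bounded. Finiteness for all these $\rho$ forces the sum of the two polynomials
to have bounded coefficients. The divergence (\ref{nonlocal}) then survives
for every $\rho$ with $\int d^2x_\perp\,\rho\not\equiv0$.

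We conclude that {\it the one loop graviton two-point function cannot be made
finite, as a distribution, by star-local counterterms. This holds for every
ordering in the de Donder gauge, and for every $\alpha$ in the symmetric
ordering.}

\section{Conclusions}

Pure gravity with Moyal products fails to be renormalizable one loop order
earlier than was found in ref.~\cite{Moffat}, and one order earlier than
Einstein gravity. In the symmetric ordering, the planar graphs are governed by
the average of the Einstein Hessian along the segment from $\eta$ to $\gd$.
The interior points of this segment are off shell even when $\gd$ is flat, and
the average leaves the divergence (\ref{main}). The non-planar graphs converge
at generic momenta, but they produce the nonlocal divergence (\ref{nonlocal}).
This second divergence survives even if star-local counterterms of any finite
derivative order are admitted, as they would be in an effective field theory.

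The two results have different scopes. Eq.~(\ref{main}) is an on-shell
statement, and its coefficient was calculated for the symmetric ordering at
$\alpha=1$. We have not excluded special orderings or special values of
$\alpha$ for which it vanishes. Since it is nonzero on a flat metric, the
divergent amplitude depends on the longitudinal parts of the polarization
vectors, which reflects the loss of gauge invariance. Eq.~(\ref{nonlocal})
concerns the off-shell two-point function, and it allows no exceptional
ordering in the de Donder gauge. Other deformed actions, such as that of
ref.~\cite{Wess}, and other quantization rules, such as that of
ref.~\cite{HM}, require separate calculations.

\end{document}
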